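\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\intZ}{\mathbb{Z}}
\newcommand{\realR}{\mathbb{R}}
\newcommand{\complexC}{\mathbb{C}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\LL}{\mathrm{left}}
\newcommand{\RR}{\mathrm{right}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of the relaxation time limit of stationary TASEP on a ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

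\begin{abstract}
We study the height function of the totally asymmetric simple exclusion process on a ring of size $L$, started from the uniform measure, at times of order $L^{3/2}$. Its limit law near the characteristic line was found by Z.~Liu. We give a short and self-contained proof of this theorem. The proof rests on a finite-size formula which has the same shape as the limit, with binomial series in the place of polylogarithms.
\end{abstract}

\section{Introduction}

Place $N$ particles on the ring $\intZ_L$, at most one on each site. In the totally asymmetric simple exclusion process (TASEP), every particle tries at rate one to move from its site $i$ to $i+1$, and succeeds when that site is vacant. Let $\eta_i(t)\in\{0,1\}$, $i\in\intZ$, be the number of particles at $i \bmod L$ at time $t$, and let $J_0(t)$ be the number of jumps from $0$ to $1$ up to time $t$. The height function is determined by
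\begin{equation}
h_t(0)=2J_0(t),\qquad h_t(\ell)-h_t(\ell-1)=1-2\eta_\ell(t),\quad \ell\in\intZ .
\end{equation}
We use the \emph{uniform} initial condition, which gives the same probability to each of the $\binom LN$ configurations. It is stationary, since every configuration has as many incoming as outgoing transitions.

The finite size of the ring affects the fluctuations of $h_t$ once $t$ is of order $L^{3/2}$, the relaxation time scale of Gwa and Spohn \cite{GS92}. Prolhac \cite{Pro16} computed the limit laws in this scale non-rigorously at density $1/2$. Baik and Liu \cite{BL18} proved limit theorems for the step and flat initial conditions, and Liu \cite{Liu18} treated the uniform one. Multi-point distributions and more general initial conditions were studied later in \cite{BL21,BLL26}, again starting from finite-time Bethe ansatz formulas, and the periodic directed landscape was constructed in \cite{ACS26}. Those papers go much further than the one-point law. Our aim is only to give a simple proof of the main theorem of \cite{Liu18}, which reads as follows.

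\begin{thm}\label{thm:main}
Fix $0<c_1<c_2<1$, $\tau>0$ and $\gamma\in\realR$. Let $N_L$ be integers with $\rho_L:=N_L/L\in[c_1,c_2]$ for all large $L$, and start TASEP on $\intZ_L$ from the uniform initial condition with $N_L$ particles. Let
\begin{equation}\label{eq:scaling}
t_L=\frac{\tau L^{3/2}}{\sqrt{\rho_L(1-\rho_L)}},\qquad \ell_L=(1-2\rho_L)t_L+\gamma L+o(L),\quad \ell_L\in\intZ .
\end{equation}
Then for every $x\in\realR$,
\begin{equation}\label{eq:main}
\lim_{L\to\infty}\prob\left(\frac{h_{t_L}(\ell_L)-(1-2\rho_L)\ell_L-2\rho_L(1-\rho_L)t_L}{-2\rho_L^{2/3}(1-\rho_L)^{2/3}t_L^{1/3}}\le x\right)=F_U(\tau^{1/3}x;\tau,\gamma),
\end{equation}
where $F_U$ is given by \eqref{eq:FU}. The function $F_U(\,\cdot\,;\tau,\gamma)$ is a distribution function, and it is unchanged under $\gamma\mapsto\gamma+1$ and $\gamma\mapsto-\gamma$.
\end{thm}

\begin{rmk}
In \cite{Liu18} the term $\gamma L$ is written as $2w(\rho_L(1-\rho_L))^{1/3}t_L^{2/3}$, with $\gamma=2w\tau^{2/3}$. Our $o(L)$ term covers in particular the rounding of $\ell_L$ to an integer. The appendix of \cite{Liu18} also contains tail bounds, used there for a corollary on the two-point function. We neither need nor reprove them.
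\end{rmk}

The proof in \cite{Liu18} imports from \cite{BL18} a one-point formula obtained by summing transition probabilities, its Fredholm determinant form, and several lemmas on the asymptotics of Bethe roots and of their products. It then analyzes a discrete derivative of the Fredholm determinant. Finally, to see that no mass escapes, it compares the model with last passage percolation and uses a bound on transversal fluctuations. We assume none of these results. The argument becomes short for three reasons.
\begin{enumerate}
\item[(1)] Transition probabilities are not needed. Two residue computations express the indicator of the event of interest as a superposition of eigenfunctions of the generator, and we take its expectation.
\item[(2)] Every product over Bethe roots is evaluated exactly in terms of one binomial series $m(z)$. Stirling's formula turns $m$ into a polylogarithm. Apart from this, the limit requires only one elementary estimate, Lemma~\ref{lm:bounds}.
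\item[(3)] We take the limit of $\EE(x-X)_+$, where $X$ is the rescaled height, and not of $\prob(X\le x)$. Convexity then replaces the analysis of the discrete derivative. Since $\EE X$ is explicit, tightness follows without any tail estimate.
\end{enumerate}

Most of the algebraic ingredients have appeared before, and we prove them here for completeness. The determinantal eigenfunctions are classical, see \cite{GM05}. Lemma~\ref{lm:indicator} is the time zero case of \cite[Proposition 6.1]{BL18}, with a direct proof. Bypassing the transition probabilities through the backward equation is in the spirit of \cite{NQR20}. The telescoping sum in Lemma~\ref{lm:eigen}(c) is that of \cite[Lemma 3.1]{Liu18}, and the expansion around the right Bethe roots is that of \cite[Theorem 7.2]{BL18}. Binomial series for sums over Bethe roots go back to Derrida and Lebowitz \cite{DL98}. The idea behind (2), to differentiate Bethe products in the spectral parameter and write them as exponentials of integrals, is due to Prolhac \cite{Pro20}, who used it in a physics derivation based on an expansion over eigenstates. Integrated distribution functions occur for stationary TASEP in \cite{FS06,BFP14} and in the appendix of \cite{Liu18}. What we add is the direct proof in (1), the estimate which makes (2) a rigorous route to the limit, and the use of (3) in this problem.

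Section~\ref{sec:limit} defines $F_U$. Section~\ref{sec:exact} contains the finite-size formula, and in Section~\ref{sec:asymptotics} we pass to the limit.

\section{The limiting distribution $F_U$}\label{sec:limit}

We recall the definition from \cite{Liu18}. For $0<|z|<1$ let $\Li_s(z)=\sum_{n\ge1}z^n/n^s$ and
\begin{equation}
\cC(z;x)=\exp\left(-\frac{x\,\Li_{3/2}(z)+\tau\,\Li_{5/2}(z)}{\sqrt{2\pi}}+\frac1{2\pi}\int_0^z\Li_{1/2}(y)^2\,\frac{\dd y}{y}\right).
\end{equation}
In the notation of \cite{Liu18} this is $e^{xA_1(z)+\tau A_2(z)+2B(z)}$. Let $S_z=\{\xi:e^{-\xi^2/2}=z\}$ and let $S_{z,\LL}$ be its part in $\Re\xi<0$, so that $S_z=S_{z,\LL}\cup(-S_{z,\LL})$. For $\xi\in S_{z,\LL}$ put
\begin{equation}
\Phi(\xi)=-\frac{\tau}{3}\xi^3+x\xi-\sqrt{\frac2\pi}\int_{-\infty}^{\xi}\Li_{1/2}(e^{-\omega^2/2})\,\dd\omega,
\qquad b_\pm(\xi)=\frac1\xi\,e^{\Phi(\xi)\pm\gamma\xi^2/2},
\end{equation}
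where the path lies in the sector $3\pi/4<\arg\omega<5\pi/4$. Let $\cD(z;x)=\det(I-\cK)$ for the kernel
\begin{equation}
\cK(\xi_1,\xi_2)=\sum_{\eta\in S_{z,\LL}}\frac{b_+(\xi_1)\,b_-(\eta)}{(\xi_1+\eta)(\eta+\xi_2)},\qquad \xi_1,\xi_2\in S_{z,\LL}.
\end{equation}
Fix a positively oriented simple closed contour $\Gamma$ around $0$ in the open unit disk. Then
\begin{equation}\label{eq:FU}
F_U(x;\tau,\gamma)=-\oint_\Gamma\frac{\dd}{\dd x}\Bigl(\cC(z;x)\cD(z;x)\Bigr)\frac{\dd z}{\sqrt{2\pi}\,\ii z^2}.
\end{equation}
That this does not depend on $\Gamma$ will follow from \eqref{eq:main}, which we prove for every $\Gamma$.

We will handle the Fredholm determinant through its series. For a function $a$ on a countable set $S\subset\complexC\setminus\ii\realR$, define
\begin{equation}\label{eq:Sigma}
\Sigma(a)=\sum_{U,V}\det\left[\frac1{\xi-\xi'}\right]_{\xi\in U,\,\xi'\in V}^2\ \prod_{\xi\in U\cup V}a(\xi).
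\end{equation}
The sum is over finite sets $U\subset S\cap\{\Re\xi<0\}$ and $V\subset S\cap\{\Re\xi>0\}$ with $|U|=|V|$, and the empty sets contribute $1$.

\begin{lm}\label{lm:series}
Suppose that $|\Re\xi|\ge c>0$ on $S$ and $\sum_S|a|\le A$. Then \eqref{eq:Sigma} converges absolutely. There is a constant $C=C(c,A)$ such that $|\Sigma(a)|\le C$ and $|\Sigma(a)-\Sigma(a|_{S'})|\le C\sum_{S\setminus S'}|a|$ for all $S'\subset S$.
\end{lm}

\begin{proof}
If $|U|=|V|=n$, Hadamard's inequality bounds the squared determinant by $n^n(2c)^{-2n}$. The sum of $\prod|a|$ over these pairs is at most $A^{2n}/(n!)^2$. The pairs which meet $S\setminus S'$ contribute at most $2nA^{2n-1}(n!)^{-2}\sum_{S\setminus S'}|a|$ to it. Now sum over $n$.
\end{proof}

Define $a_\infty$ on $S_z$ by $a_\infty(\xi)=b_+(\xi)$ and $a_\infty(-\xi)=-b_-(\xi)$ for $\xi\in S_{z,\LL}$. Taking the path $\omega=-\sqrt{\xi^2+2s}$, $s\ge0$, we have
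\begin{equation}\label{eq:Phi}
\Phi(\xi)=-\frac\tau3\xi^3+x\xi-\sqrt{\frac2\pi}\int_0^\infty\frac{\Li_{1/2}(ze^{-s})}{\sqrt{\xi^2+2s}}\,\dd s .
\end{equation}
Let $z\in\Gamma$ and let $x$ range over a bounded subset of $\complexC$. On $S_{z,\LL}$ we have $\xi^2\in-2\log z+4\pi\ii\intZ$, so $\Re\xi^2=-2\log|z|\ge c$. Hence the integral in \eqref{eq:Phi} is bounded, $|\Re\xi|\ge|\xi|/\sqrt2\ge c$, and $\Re(-\xi^3)=2(\Re\xi)^3+6\log|z|\,\Re\xi$. Therefore $|a_\infty(\xi)|\le Ce^{-c|\xi|^3}$, and Lemma~\ref{lm:series} applies uniformly. The Cauchy--Binet formula, applied to each principal minor of $\cK$, gives
\begin{equation}\label{eq:D}
\cD(z;x)=\sum_{\substack{U,V\subset S_{z,\LL}\\ |U|=|V|}}(-1)^{|U|}\det\left[\frac1{\xi+\eta}\right]^2_{\xi\in U,\,\eta\in V}\ \prod_{\xi\in U}b_+(\xi)\prod_{\eta\in V}b_-(\eta)=\Sigma(a_\infty).
\end{equation}
So $\cD$ is entire in $x$ and locally bounded in $x$, uniformly on $\Gamma$. It follows that
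\begin{equation}\label{eq:GU}
G_U(x):=-\sqrt{2\pi}\oint_\Gamma\cC(z;x)\cD(z;x)\frac{\dd z}{2\pi\ii z^2}\quad\text{is entire, and}\quad G_U'(x)=F_U(x;\tau,\gamma).
\end{equation}
The two symmetries of $F_U$ can be read off from \eqref{eq:D}. The change $\gamma\mapsto\gamma+1$ multiplies $b_\pm$ by $z^{\mp1}$, and the change $\gamma\mapsto-\gamma$ exchanges $b_+$ and $b_-$. Neither affects the sum.

\section{An exact formula for the integrated distribution function}\label{sec:exact}

In this section $1\le N<L$, $t\ge0$ and $k,\ell\in\intZ$ are arbitrary. We write
\[
M=L-N,\qquad \rho=N/L,\qquad \sigma=\sqrt{\rho(1-\rho)L},\qquad \tau=t\sigma/L^2,
\]
the last of which agrees with \eqref{eq:scaling}. Note that $\sigma^2=(1-\rho)N=\rho M$ and $\rho(1-\rho)t=\tau L\sigma$. Set
\begin{equation}\label{eq:X}
X_L=\frac{h_t(\ell)-(1-2\rho)\ell-2\rho(1-\rho)t}{-2\sigma},\qquad x_L=\frac{k-\rho\ell+\rho(1-\rho)t}{\sigma}.
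\end{equation}

Let $q(w)=w^N(1+w)^M$. The \emph{Bethe roots} are the $L$ solutions of
\begin{equation}
q(w)=\zeta,\qquad\text{where}\quad \zeta=q(-\rho)z=(-1)^N\rho^N(1-\rho)^Mz .
\end{equation}
Since
\begin{equation}\label{eq:qprime}
\frac{q'(w)}{q(w)}=\frac{L(w+\rho)}{w(1+w)},
\end{equation}
they are simple unless $z\in\{0,1\}$. On the line $\Re w=-\rho$ and on the circle $|w|=\rho$ we have $|w|\ge\rho$ and $|1+w|\ge1-\rho$, so no root meets these curves when $|z|<1$. By continuity from $z=0$, there are then $N$ roots in $|w|<\rho$, which form a set $R_\RR$, and $M$ roots in $\Re w<-\rho$, which form a set $R_\LL$. The letter $u$ always denotes a left root and $v$ a right root. As $z\to0$, we have $u\to-1$ and $v\to0$.

We rescale by $\hat w=L(w+\rho)/\sigma$ and define three functions of $\xi=\hat w$:
\begin{equation}\label{eq:pkg}
\begin{gathered}
p(\xi)=\frac{q(w)}{q(-\rho)}=\Bigl(1-\frac{\sigma\xi}N\Bigr)^N\Bigl(1+\frac{\sigma\xi}M\Bigr)^M,\qquad
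\kappa(\xi)=\frac{-w(1+w)}{\rho(1-\rho)}=1-\frac{1-2\rho}\sigma\,\xi-\frac{\xi^2}L,\\
g(\xi)=\Bigl(1-\frac{\sigma\xi}N\Bigr)^{-k}\Bigl(1+\frac{\sigma\xi}M\Bigr)^{k-\ell}e^{t\sigma\xi/L}=\mathrm{const}\cdot w^{-k}(1+w)^{k-\ell}e^{tw}.
\end{gathered}
\end{equation}
The rescaled roots solve $p(\xi)=z$, and \eqref{eq:qprime} becomes $p'/p=-\xi/\kappa$. For a root $w$ with $0<|z|<1$, let $\hat w(s)$, $s\ge0$, be the continuous solution of $p(\hat w(s))=ze^{-s}$ with $\hat w(0)=\hat w$. It satisfies
\begin{equation}\label{eq:flow}
\frac{\dd}{\dd s}\hat w(s)=\frac{\kappa(\hat w(s))}{\hat w(s)}.
\end{equation}

The finite-size counterpart of $\Li_{1/2}(z)/\sqrt{2\pi}$ is the series
\begin{equation}\label{eq:m}
m(z)=\sum_{n\ge1}m_nz^n,\qquad m_n=\sigma\binom{nL}{nN}\rho^{nN}(1-\rho)^{nM}.
\end{equation}
In terms of it we define
\begin{equation}\label{eq:CL}
\cC_L(z)=\exp\left(-\sum_{n\ge1}\frac{m_nz^n}{n}\Bigl(x_L+\frac{\tau}{n-1/L}\Bigr)+\int_0^zm(y)^2\,\frac{\dd y}y\right)
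\end{equation}
and $\cD_L(z)=\Sigma(a_L)$, where $a_L$ is the following function on the rescaled roots:
\begin{equation}\label{eq:aL}
a_L(\hat w)=\frac{\kappa(\hat w)}{\hat w}\,g(\hat w)^{\pm1}\exp\left(\pm2\int_0^\infty\frac{m(ze^{-s})}{\hat w(s)}\,\dd s\right).
\end{equation}
Here and below, the upper sign is for left roots and the lower sign for right roots.

\begin{thm}\label{thm:exact}
Under the uniform initial condition,
\begin{equation}\label{eq:exact}
\EE\,(x_L-X_L)_+=-\frac1{m_1}\oint_\Gamma\cC_L(z)\cD_L(z)\frac{\dd z}{2\pi\ii z^2}.
\end{equation}
\end{thm}

To prove this, we lift the particles to $\intZ$. A configuration is then an element of
\[
\cX=\{Y=(y_j)_{j\in\intZ}\in\intZ^\intZ:\ y_j<y_{j+1},\ y_{j+N}=y_j+L\}.
\]
We label the particles so that $Y(0)$ is uniform on $\cY=\{Y\in\cX:1\le y_1<\dots<y_N\le L\}$. The function $\nu_t(\ell)=\max\{j:y_j(t)\le\ell\}$ has $\nu_t(0)=-J_0(t)$ and increments $\eta_\ell(t)$. Hence $h_t(\ell)=\ell-2\nu_t(\ell)$, and
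\begin{equation}\label{eq:count}
\sigma(x_L-X_L)_+=(k-\nu_t(\ell))_+=\sum_{j\le k}\mathbf 1\{y_j(t)>\ell\}.
\end{equation}
For $z\notin\{0,1\}$ and a set $W=\{w_1,\dots,w_N\}$ of $N$ Bethe roots, let
\[
\Psi_W(Y)=\det\bigl[w_i^{\,j}(1+w_i)^{y_j-j}\bigr],\qquad \Delta(W)=\det\bigl[w_i^{\,j-1}\bigr],\qquad \lambda_W=(-1)^{N-1}\zeta\prod_{w\in W}\frac{1+w}w,
\]
where $1\le i,j\le N$. We use three lemmas.

\begin{lm}\label{lm:eigen}
Let $\theta Y=(y_{j+1})_{j\in\intZ}$, and let $\EE_Y$ refer to the process started from $Y\in\cX$. Then
\begin{itemize}
\item[(a)] $\Psi_W(\theta Y)=\lambda_W\Psi_W(Y)$;
\item[(b)] $\EE_Y\Psi_W(Y(t))=\Psi_W(Y)\prod_{w\in W}e^{tw}$;
\item[(c)] $\sum_{Y\in\cY}\Psi_W(Y)=(1-\lambda_W^{-1})\,\Delta(W)\prod_{w\in W}(1+w)^{M+1}$.
\end{itemize}
\end{lm}

\begin{lm}\label{lm:indicator}
For all $Y\in\cX$ and $k,\ell\in\intZ$,
\begin{equation}\label{eq:indicator}
\mathbf 1\{y_k>\ell\}=\oint_{|\zeta|=6^L}\sum_W\lambda_W^{k-1}\,\Psi_W(Y)\det\bigl[w_i^{-j}\bigr]\prod_{w\in W}\frac{(1+w)^{1-\ell}}{L(w+\rho)}\ \frac{\dd\zeta}{2\pi\ii\zeta},
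\end{equation}
where $W$ runs over all $N$-element sets of Bethe roots.
\end{lm}

\begin{lm}\label{lm:products}
For $0<|z|<1$, let $H(u)=\prod_v\frac{u-v}u$ and $H(v)=\prod_u\frac{v-u}{1+v}$. Then
\begin{equation}\label{eq:products}
H(w)=\exp\left(\pm\int_0^\infty\frac{m(ze^{-s})}{\hat w(s)}\,\dd s\right),\qquad
\lambda_{R_\RR}^k\prod_v\frac{(1+v)^{M-\ell}e^{tv}}{H(v)}=\cC_L(z).
\end{equation}
\end{lm}

We derive the theorem from the lemmas first.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
On $|\zeta|=6^L$ all roots satisfy $|w|>2$, so $|\lambda_W|\ge6^L2^{-N}>2$ and $\sum_{j\le k}\lambda_W^{j-1}(1-\lambda_W^{-1})=\lambda_W^{k-1}$. Evaluate \eqref{eq:indicator} at $Y(t)$ and take the expectation using Lemma~\ref{lm:eigen}(b) and (c). Fubini's theorem applies because $\Psi_W(Y(t))$ grows at most exponentially in the number of jumps, which is dominated by a Poisson variable. Summing over the particle label as in \eqref{eq:count}, we get
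\begin{equation}\label{eq:TW}
\sigma\binom LN\EE(x_L-X_L)_+=\oint\sum_WT_W\frac{\dd\zeta}{2\pi\ii\zeta},\qquad
T_W=\lambda_W^{k-1}\Delta(W)\det\bigl[w_i^{-j}\bigr]\prod_{w\in W}\frac{(1+w)^{M+2-\ell}e^{tw}}{L(w+\rho)}.
\end{equation}
By the Cauchy--Binet formula and \eqref{eq:qprime}, $\sum_WT_W$ is a power of $\zeta$ times a determinant with entries of the form $\sum_{q(w)=\zeta}f(w)/q'(w)$, where $f$ is holomorphic on $\complexC\setminus\{0,-1\}$. Such an entry is the integral of $f/(2\pi\ii(q-\zeta))$ around the roots, so it is holomorphic in $\zeta\ne0$. We may therefore move the contour to $z\in\Gamma$.

Let $Q(w)=\prod_v(w-v)$. Then $Q(u)=u^NH(u)$. Differentiating $q(w)-\zeta=Q(w)\prod_u(w-u)$ at $v$ gives
\begin{equation}\label{eq:Qprime}
Q'(v)=\frac{L(v+\rho)\,v^N}{v(1+v)H(v)}=-\frac L\sigma\,\frac{\hat v\,v^N}{\kappa(\hat v)H(v)}.
\end{equation}
We also have $\Delta(W)\det[w_i^{-j}]=\prod_iw_i^{-N}\prod_{i\ne j}(w_i-w_j)$, which equals $\prod_vv^{-N}Q'(v)$ for $W=R_\RR$. Hence, by Lemma~\ref{lm:products},
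\begin{equation}\label{eq:TR}
T_{R_\RR}=\lambda_{R_\RR}^{k-1}\prod_v\frac{1+v}v\cdot\frac{(1+v)^{M-\ell}e^{tv}}{H(v)}=\frac{(-1)^{N-1}}\zeta\,\cC_L(z)=-\frac{\cC_L(z)}{\rho^N(1-\rho)^Mz}.
\end{equation}

A general $W$ has the form $(R_\RR\setminus V)\cup U$ with $U\subset R_\LL$, $V\subset R_\RR$ and $|U|=|V|$. Since $(1+w)^M=\zeta w^{-N}$, up to a factor independent of $W$ the term $T_W$ equals
\[
\Delta(W)^2\prod_{w\in W}\frac{\kappa(\hat w)g(\hat w)}{\hat w\,w^{2N}}.
\]
Lagrange interpolation gives $u^j=\sum_v\frac{Q(u)}{(u-v)Q'(v)}v^j$ for $0\le j<N$. Using this in the rows of $\Delta(W)$ indexed by $U$, and then \eqref{eq:Qprime}, we find
\[
\frac{\Delta(W)^2}{\Delta(R_\RR)^2}=\det\left[\frac{Q(u)}{(u-v)Q'(v)}\right]^2_{u\in U,\,v\in V}
=\det\left[\frac1{\hat u-\hat v}\right]^2_{u\in U,\,v\in V}\ \prod_{u\in U}u^{2N}H(u)^2\prod_{v\in V}\frac{\kappa(\hat v)^2H(v)^2}{\hat v^2v^{2N}}.
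\]
So $T_W/T_{R_\RR}$ is the squared determinant on the right times $\prod_{w\in U\cup V}\kappa(\hat w)g(\hat w)^{\pm1}H(w)^2/\hat w$. By Lemma~\ref{lm:products} the factors of this product are the numbers $a_L(\hat w)$. Thus $\sum_WT_W=T_{R_\RR}\cD_L(z)$, and \eqref{eq:exact} follows from \eqref{eq:TW}, \eqref{eq:TR} and the definition of $m_1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:eigen}]
Write $\psi_j=w^j(1+w)^{y_j-j}$, viewed as a column indexed by $w\in W$. The Bethe equation says that $\psi_{j+N}=\zeta\psi_j$.

(a) The columns of $\Psi_W(\theta Y)$ are $\frac{1+w}w\psi_{j+1}$, $1\le j\le N$. Use $\psi_{N+1}=\zeta\psi_1$ and move this column to the front.

(b) Let $\Psi^{(j)}$ be the determinant $\Psi_W(Y)$ with $\psi_j$ replaced by $w\psi_j$. If particle $j$ can jump, $\Psi^{(j)}$ is the change in $\Psi_W$ caused by the jump. If it is blocked, then $w\psi_j=\psi_{j+1}$ is a multiple of another column, and $\Psi^{(j)}=0$. So the generator $\mathcal L$ satisfies $\mathcal L\Psi_W=\sum_{j=1}^N\Psi^{(j)}=(\sum_iw_i)\Psi_W$. Now $Y(t)$ is obtained by making a Poisson number of steps, with mean $Nt$, of the chain with kernel $I+\mathcal L/N$. Averaging $(1+N^{-1}\sum_iw_i)^n$ over the number $n$ of steps gives (b).

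(c) Sum over $y_N,y_{N-1},\dots,y_1$ in this order. For $j\ge2$ the range is $y_{j-1}<y_j\le M+j$, and the sum of $\psi_j$ is $w^{j-1}(1+w)^{M+1}-\psi_{j-1}$. The second term is the preceding column and can be dropped. The sum of $\psi_1$ is $(1+w)^{M+1}-1$, and $1=\zeta^{-1}w^N(1+w)^M$. By linearity in the first column the total is
\[
\Delta(W)\prod_{w\in W}(1+w)^{M+1}-\zeta^{-1}\det\bigl[w^{N-1},\ 1+w,\ w+w^2,\ \dots,\ w^{N-2}+w^{N-1}\bigr]\prod_{w\in W}w(1+w)^M .
\]
Column operations reduce the last determinant to $(-1)^{N-1}\Delta(W)$, which proves (c).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:indicator}]
By Lemma~\ref{lm:eigen}(a) we may replace $Y$ by $\theta^{k-1}Y$ and assume $k=1$. By the Cauchy--Binet formula and \eqref{eq:qprime}, the sum over $W$ is then $\det[I_{ij}(\zeta)]_{i,j=1}^N$, where
\[
I_{ij}(\zeta)=\sum_{q(w)=\zeta}\frac{\zeta f_{ij}(w)}{q'(w)},\qquad f_{ij}(w)=w^{j-i-1}(1+w)^{y_j-j-\ell}.
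\]

Suppose that $y_1>\ell$. Then $y_j-j-\ell\ge0$, so $f_{ij}q$ is a polynomial, and $I_{ij}=\oint\frac{f_{ij}q}{q-\zeta}\frac{\dd w}{2\pi\ii}$ over a large circle. This is an entire function of $\zeta$. Its value at $\zeta=0$ is the coefficient of $w^{i-j}$ in $(1+w)^{y_j-j-\ell}$, and these values form a triangular matrix with unit diagonal. Hence the integral in \eqref{eq:indicator} is $1$.

Suppose that $y_1\le\ell$. Then $y_j-j\le y_N-N\le\ell+M-1$, so $f_{ij}=O(w^{L-3})$ at infinity, and the residues of $\zeta f_{ij}/(q-\zeta)$ add up to zero. For $|\zeta|\ge6^L$ the roots lie outside the disk $|w|\le2$, and so
\[
I_{ij}(\zeta)=\oint_{|w|=2}\frac{f_{ij}(w)}{1-q(w)/\zeta}\,\frac{\dd w}{2\pi\ii}.
\]
This is holomorphic for $|\zeta|\ge6^L$, including $\zeta=\infty$. The first column vanishes at $\zeta=\infty$, because $f_{i1}=O(w^{-2})$. Hence the integral in \eqref{eq:indicator} is $0$.
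\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:products}]
We begin with one sum over the roots. On $|w|=\rho$ we have $|\zeta/q|\le|z|<1$, so
\[
\sum_v\frac1{L(v+\rho)}=\oint_{|w|=\rho}\frac{q(w)}{q(w)-\zeta}\,\frac{\dd w}{2\pi\ii\,w(1+w)}=\sum_{n\ge0}\binom{-nM-1}{nN}\zeta^n=1+\frac{m(z)}\sigma .
\]
The sum of $1/(w+\rho)$ over all $L$ roots vanishes, since $q'(-\rho)=0$. Therefore
\begin{equation}\label{eq:sums}
\sum_v\frac1{\hat v}=\sigma+m,\qquad \sum_u\frac1{\hat u}=-(\sigma+m).
\end{equation}

Let $\partial=z\,\dd/\dd z$, with the roots regarded as functions of $z$. By \eqref{eq:qprime}, $\partial w=w(1+w)/(\sigma\hat w)$. This can be written in three ways:
\begin{equation}\label{eq:dw}
\partial\log w=\frac1L+\frac{1-\rho}{\sigma\hat w},\qquad
\partial\log(1+w)=\frac1L-\frac\rho{\sigma\hat w},\qquad
\partial w=\frac{w+1-\rho}L-\frac\sigma{L\hat w}.
\end{equation}
The third one gives the key identity
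\begin{equation}\label{eq:key}
\partial\log(u-v)=\frac1L+\frac1{\hat u\hat v},
\end{equation}
in which $u$ and $v$ are separated. Summing \eqref{eq:dw} and \eqref{eq:key} with the help of \eqref{eq:sums}, we obtain $\partial\log H(w)=\pm m/\hat w$. Since $H(w)\to1$ as $z\to0$, integration along the ray $ze^{-s}$ proves the first formula in \eqref{eq:products}.

In the same way, with $\cE=\sum_vv$,
\[
\partial\log\lambda_{R_\RR}=-\frac m\sigma,\quad
\partial\log\prod_v(1+v)=-\frac{\rho m}\sigma,\quad
\partial\log\prod_v\frac1{H(v)}=m(\sigma+m),\quad
\partial\cE=\frac{\cE-\sigma m}L .
\]
The function $\cE=\oint_{|w|=\rho}\frac{wq'}{q-\zeta}\frac{\dd w}{2\pi\ii}$ is holomorphic in $|z|<1$, so the last equation gives $\cE=-\sum_{n\ge1}\sigma m_nz^n/(nL-1)$. Recall that $\rho M=\sigma^2$, $(k-\rho\ell)/\sigma=x_L-\tau L$ and $t\sigma=\tau L^2$. Applying $\partial\log$ to the left side of the second formula in \eqref{eq:products} thus yields
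\[
-(x_L-\tau L)\,m+m^2-\sum_{n\ge1}\frac{\tau L^2n}{nL-1}m_nz^n
=m^2-\sum_{n\ge1}\Bigl(x_L+\frac\tau{n-1/L}\Bigr)m_nz^n=\partial\log\cC_L .
\]
Finally, the product of $-w$ over all roots is $-\zeta$, so $\lambda_{R_\RR}=\prod_u(-u)\prod_v(1+v)$. Hence both sides of the second formula tend to $1$ as $z\to0$, and they are equal.
\end{proof}

\section{Asymptotic analysis and proof of Theorem~\ref{thm:main}}\label{sec:asymptotics}

\subsection{Choice of parameters}

Take $N$, $t$, $\ell$ as in Theorem~\ref{thm:main}, fix $x\in\realR$, and let $k=\lfloor\rho\ell-\rho(1-\rho)t+\sigma x\rfloor$. Then $\sigma$ is of order $\sqrt L$, $|x_L-x|\le1/\sigma$, and $\gamma_L:=(\ell-(1-2\rho)t)/L\to\gamma$. From now on $L$ is large, and $c,C$ denote positive constants which do not depend on $L$, on $z\in\Gamma$, or on the root considered. By \eqref{eq:X},
\begin{equation}\label{eq:kl}
k=-\rho^2t+\gamma_LN+\sigma x_L,\qquad k-\ell=-(1-\rho)^2t-\gamma_LM+\sigma x_L .
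\end{equation}
Inserting this in \eqref{eq:pkg} gives $g'/g=(x_L+\gamma_L\xi-\tau\xi^2)/\kappa$. Recall also that $p'/p=-\xi/\kappa$ and $p(0)=g(0)=1$. Consequently, uniformly on compact subsets of $\complexC$,
\begin{equation}\label{eq:local}
\kappa(\xi)\to1,\qquad p(\xi)\to e^{-\xi^2/2},\qquad g(\xi)\to e^{x\xi+\gamma\xi^2/2-\tau\xi^3/3}.
\end{equation}

\subsection{Asymptotics of $\cC_L(z)$}

Stirling's formula gives $m_n=(2\pi n)^{-1/2}(1+O(1/L))$, uniformly in $n\ge1$. So on each disk $|y|\le r<1$ we have, uniformly,
\begin{equation}\label{eq:mlimit}
m(y)\to\frac{\Li_{1/2}(y)}{\sqrt{2\pi}},\qquad |m(y)|\le C_r|y|,
\end{equation}
and \eqref{eq:CL} shows that
\begin{equation}\label{eq:Climit}
\cC_L(z)\to\cC(z;x)\quad\text{uniformly on }\Gamma.
\end{equation}

\subsection{Asymptotics of $\cD_L(z)$}

The following lemma is the only estimate that we need.

\begin{lm}\label{lm:bounds}
For $z\in\Gamma$, the rescaled Bethe roots satisfy:
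\begin{itemize}
\item[(a)] $|\Re\hat w(s)|\ge c$ for all $s\ge0$;
\item[(b)] for every $r>0$, at most $C(1+r^2)$ of them lie in the disk $|\xi|\le r$;
\item[(c)] $|a_L(\hat w)|\le Ce^{-c|\hat w|^3}$.
\end{itemize}
\end{lm}

\begin{proof}
(a) Choose $c>0$ with $e^{-c^2/2}>\max_\Gamma|z|$. If $|\Re\xi|\le c$, then $|p(\xi)|\ge|p(\Re\xi)|>\max_\Gamma|z|$ by \eqref{eq:pkg} and \eqref{eq:local}. So $\xi$ cannot solve $p(\xi)=ze^{-s}$.

(b) When $p(\xi)\ne0$, put $\alpha=\log|1-\sigma\xi/N|$ and $\beta=\log|1+\sigma\xi/M|$, so that $\log|p|=N\alpha+M\beta$. Expanding the squared moduli, we have
\[
N(e^{2\alpha}-1)=(1-\rho)|\xi|^2-2\sigma\Re\xi,\qquad M(e^{2\beta}-1)=\rho|\xi|^2+2\sigma\Re\xi .
\]
Solve these equations for $|\xi|^2$ and $\Re\xi$, and insert $\Re\xi$ and \eqref{eq:kl} in $\log|g|=-k\alpha+(k-\ell)\beta+t\sigma\Re\xi/L$. With $\varphi(y)=e^{2y}-1-2y\ge0$, the result is
\begin{align}
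|\xi|^2&=N\varphi(\alpha)+M\varphi(\beta)+2\log|p(\xi)|,\label{eq:modulus}\\
\log|g(\xi)|&=\frac t2\Bigl((1-\rho)^2\varphi(\beta)-\rho^2\varphi(\alpha)\Bigr)+\sigma x_L(\beta-\alpha)-\gamma_L\log|p(\xi)|.\label{eq:logg}
\end{align}
By \eqref{eq:modulus}, $|p(\xi)|\le e^{|\xi|^2/2}$. Jensen's formula for $p-z$ on the disk of radius $er$ bounds the number of roots in $|\xi|\le r$ by $\log\bigl((e^{e^2r^2/2}+1)/(1-|z|)\bigr)$. This proves (b).

(c) All roots satisfy $|w|<2$, so $\kappa(\hat w)$ is bounded. By (a) and \eqref{eq:mlimit}, so are $1/\hat w$ and the integral in \eqref{eq:aL}. It remains to bound $g(\hat w)^{\pm1}$.

Let $\xi=\hat v$ be a right root. Then $0<\beta\le C$, and $\rho\alpha+(1-\rho)\beta=L^{-1}\log|z|<0$. Hence $\alpha<0$ and $|\alpha|\le C(\beta+1/L)$. Put $\mu=\sqrt L\,\beta$. Then \eqref{eq:modulus} gives $|\xi|^2\le CL(\alpha^2+\beta^2)\le C(1+\mu^2)$. Next, $\varphi(\beta)\ge2\beta^2+\frac43\beta^3$ and $\varphi(\alpha)\le2\alpha^2$, so the first term in \eqref{eq:logg} is at least
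\[
\frac23t(1-\rho)^2\beta^3+t\bigl((1-\rho)^2\beta^2-\rho^2\alpha^2\bigr)
=\frac23t(1-\rho)^2\beta^3+\frac{t\log|z|}L\bigl((1-\rho)\beta-\rho\alpha\bigr)\ge c\mu^3-C(1+\mu),
\]
because $t$ is of order $L^{3/2}$. The other two terms in \eqref{eq:logg} are $O(1+\mu)$. Thus $\log|g(\hat v)|\ge c|\hat v|^3-C$.

For a left root, $\alpha>0>\beta$. Exchanging $(\alpha,\rho)$ with $(\beta,1-\rho)$ preserves \eqref{eq:modulus} and reverses the sign of the first two terms in \eqref{eq:logg}. So the same argument gives $\log|g(\hat u)|\le-c|\hat u|^3+C$.
\end{proof}

Fix $z\in\Gamma$ and a radius $r$ such that $S_z$ avoids the circle $|\xi|=r$. The zeros of $e^{-\xi^2/2}-z$ are simple. By \eqref{eq:local} and Hurwitz's theorem, for large $L$ the rescaled roots in the disk $|\xi|<r$ are in bijection with the points of $S_z$ in this disk, and converge to them.

Suppose that $\hat w\to\pm\xi$ with $\xi\in S_{z,\LL}$. Since $\kappa\to1$, continuous dependence for the differential equation \eqref{eq:flow} gives $\hat w(s)\to\mp\sqrt{\xi^2+2s}$ for each $s\ge0$. By Lemma~\ref{lm:bounds}(a) and \eqref{eq:mlimit}, the integrand in \eqref{eq:aL} is bounded by $Ce^{-s}$. Dominated convergence, \eqref{eq:local} and \eqref{eq:Phi} now show that
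\[
a_L(\hat w)\to\pm\frac1\xi\,e^{\Phi(\xi)\pm\gamma\xi^2/2}=a_\infty(\pm\xi).
\]
Hence the finite sum $\Sigma(a_L|_{\{|\xi|<r\}})$ converges to $\Sigma(a_\infty|_{\{|\xi|<r\}})$.

By Lemma~\ref{lm:bounds}(b) and (c), $\sum|a_L|\le C$, and $\sum_{|\hat w|\ge r}|a_L(\hat w)|\to0$ as $r\to\infty$, uniformly in $L$. The same holds for $a_\infty$. Lemma~\ref{lm:series} therefore allows us to remove the cutoff, and by \eqref{eq:D},
\begin{equation}\label{eq:Dlimit}
\cD_L(z)\to\cD(z;x)\quad\text{and}\quad|\cD_L(z)|\le C\qquad\text{for all }z\in\Gamma .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $G_L(x)=\EE(x-X_L)_+$. This function is $1$-Lipschitz, so $G_L(x)-G_L(x_L)\to0$. We have $m_1\to1/\sqrt{2\pi}$. By Theorem~\ref{thm:exact}, \eqref{eq:Climit}, \eqref{eq:Dlimit} and bounded convergence,
\begin{equation}\label{eq:Glimit}
G_L(x)\to G_U(x)\qquad\text{for every }x\in\realR .
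\end{equation}
For $\delta>0$,
\[
\frac{G_L(x)-G_L(x-\delta)}\delta\le\prob(X_L\le x)\le\frac{G_L(x+\delta)-G_L(x)}\delta .
\]
Let $L\to\infty$ and then $\delta\to0$. By \eqref{eq:GU} we obtain $\prob(X_L\le x)\to F_U(x;\tau,\gamma)$. Since $\rho^{2/3}(1-\rho)^{2/3}t^{1/3}=\tau^{1/3}\sigma$, this is \eqref{eq:main}.

The symmetries in $\gamma$ were checked in Section~\ref{sec:limit}, so it remains to show that $F_U$ is a distribution function. By stationarity, $\EE\eta_i(t)=\rho$, and the bond from $0$ to $1$ is crossed at mean rate $NM/(L(L-1))$. Thus $\EE h_t(\ell)=(1-2\rho)\ell+2\rho(1-\rho)tL/(L-1)$, that is, $\EE X_L=-\tau L/(L-1)$. It follows that
\[
\EE|X_L|=\EE X_L+2G_L(0),
\]
which is bounded by \eqref{eq:Glimit}. So the sequence $X_L$ is tight, and the continuous limit $F_U(\,\cdot\,;\tau,\gamma)$ of its distribution functions is a distribution function. \qed

\end{document}
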